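# Global Solutions and the Stability Threshold for Multi-dimensional Compactons in Generalized $N$-dimensional KdV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global finite-energy weak solutions of the Lagrangian Rosenau–Hyman–Staley equation in every dimension $N\ge2$, for dispersion exponents $0<p\le2$. The data are required to be axisymmetric only when $p=2$ and $N\ge3$. We prove that the spherical compactons are nonlinearly stable for $2<l<p+2+4/N$, as predicted by Cooper, Khare and Saxena, and nonlinearly unstable for every $l>p+2+4/N$ at which they exist. The main tool is a local smoothing identity that remains coercive when the dispersion degenerates.

## 1 Introduction

Cooper, Khare and Saxena (CKS) [1] identified a Lagrangian subclass of the $N$-dimensional compacton equations of Rosenau, Hyman and Staley (RHS) [2]. They related the energy and momentum of a solitary wave to its velocity and, by appeal to a linear criterion, predicted a window of stability. Our aim is to prove this prediction for the nonlinear evolution and to prove instability above the window. For this one must first construct solutions.

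Compactons go back to Rosenau and Hyman [3]. The Lagrangian model is due to Cooper, Shepard and Sodano [4], and its stability was discussed by Dey and Khare [5]. The rigorous results known to us are one-dimensional. For $N=1$ and $p=2$, Germain, Harrop-Griffiths and Marzuola [6] showed that compactons minimize the energy at fixed momentum when $2<l<8$. This gives orbital stability provided a flow exists. Hakkaev, Ramadan and Stefanov [7] proved spectral stability precisely for $2<l\le8$. Local existence is known for data with restricted decay at the edge of the support [8], while equations of this type can be ill-posed at high regularity [9]. For $N\ge2$ we know of no existence theorem for general compactly supported data, and of no proof of stability or instability.

Throughout, $N\ge2$, $\mathbf x=(x,y)\in\mathbb R\times\mathbb R^{N-1}$, $0<p\le2$ and $u\ge0$. With $a=p/2$, $b=a+1$ and $w=u^b/b$, the CKS equation is
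$$u_t+\partial_x\left(u^{l-1}+u^a\Delta w\right)=0. \tag{1}$$
Writing $\|\cdot\|$ for the $L^2$ norm, we set
$$M=\int u,\qquad P=\tfrac12\|u\|^2,\qquad D=\|\nabla w\|^2,\qquad H=\tfrac12D-\tfrac1l\int u^l. \tag{2}$$
The energy space $\mathcal X$ consists of the $u\ge0$ with $P$ and $D$ finite, with distance $\|u-\tilde u\|+\|\nabla(w-\tilde w)\|$. For such $u$ one has $w\in H^1$. A function is *axisymmetric* if it depends on $y$ only through $|y|$. Put
$$l_c=p+2+\frac4N,\qquad 2^*=\frac{2N}{N-2},\qquad l_*=2^*b,$$
with $2^*=\infty$ for $N=2$. We assume $2<l<l_*$, which is the range in which the compactons exist. Let $C_*$ be the best constant in the Gagliardo–Nirenberg inequality
$$\frac1l\int u^l\le C_*D^\theta P^\kappa,\qquad \theta=\frac{N(l-2)}{Np+4},\qquad \kappa=\frac{N(p+2)-(N-2)l}{Np+4}. \tag{3}$$
Then $H\ge\Phi(D,P):=D/2-C_*D^\theta P^\kappa$, and $\theta<1$ exactly when $l<l_c$.

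We call $u\in C([0,\infty);L^2)$ a *weak solution* if it takes values in $\mathcal X$, has $D$ bounded, and there is a flux $F\in L^2_{\rm loc}$ for which the following hold.

- **(W1)** $u_t+F_x=0$ in distributions.
- **(W2)** For every $h\in C_c^\infty(0,\infty)$, one has $h(w)u^{-a}(F-u^{l-1})=\nabla\cdot(h(w)\nabla w)-h'(w)|\nabla w|^2$.
- **(W3)** The local momentum law holds in distributions:
$$\partial_t\frac{u^2}2+\partial_x\Big[\frac{l-1}lu^l+\frac b2\Delta w^2-\Big(b-\frac12\Big)|\nabla w|^2\Big]=\nabla\cdot(w_x\nabla w). \tag{4}$$
- **(W4)** $P(u(t))=P(u(0))$ and $H(u(t))\le H(u(0))$ for all $t$.

Condition (W2) says that $F$ is the flux in Eq. (1) wherever $u>0$. Equation (4) is Eq. (1) multiplied by $u$. It involves no unknown other than $u$, and it holds across the edge of the support. The flux $F$ is not prescribed on $\{u=0\}$, for a reason given by Theorem 3.

**Theorem 1.** *Let $u_0\in\mathcal X$, axisymmetric if $p=2$ and $N\ge3$. Suppose that $H(u_0)<\Phi(\bar D,P(u_0))$ for some $\bar D>D(u_0)$, which is always true if $l<l_c$. Then there is a weak solution with $u(0)=u_0$ and $D(u(t))\le\bar D$. It is axisymmetric if $u_0$ is, and*
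$$\int_{t_1}^{t_2}\!\!\int_{|x-x_0|<L}F^2\le C_0(L+t_2-t_1) \tag{5}$$
*for all $x_0$, $L\ge1$ and $0\le t_1<t_2$. The constant $C_0$ depends only on $N,p,l,\bar D$ and $P(u_0)$.*

Let $Q$ be the spherical compacton of any velocity $\lambda>0$, described in Section 4.

**Theorem 2.** *(a) Let $l<l_c$. For every $\varepsilon>0$, each weak solution starting close enough to $Q$ in $\mathcal X$ stays for all time within distance $\varepsilon$ of the set of translates of $Q$.*

*(b) Let $l>l_c$. There are $\alpha,C>0$ with the following property. Let $u_0$ be axisymmetric, with $P(u_0)=P(Q)$, $D(u_0)<D(Q)$ and $H(u_0)<H(Q)$. Then the solution of Theorem 1 with $\bar D=D(Q)$ satisfies*
$$\inf_{\mathbf z}\|u(t)-Q(\cdot-\mathbf z)\|>\alpha\quad\text{for some }t\le C+\frac{C}{H(Q)-H(u_0)}.$$
*The dilations $\mu^{N/2}Q(\mu\mathbf x)$, $\mu<1$, are such data, and they tend to $Q$ as $\mu\to1$.*

**Theorem 3.** *Let $p+2<l<l_c$ and fix $C_0$. Arbitrarily close to $Q$ there are compactly supported axisymmetric data for which every axisymmetric weak solution obeying (5) has $\sup_tM(u(t))>M(u_0)$.*

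## 2 Conservation Laws

We derive the conservation laws for a regularized equation. Fix a smooth nonincreasing cutoff $\omega$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\delta<1$, let $\Pi$ be smooth, concave and nondecreasing, with $\Pi(s)=s$ for $s\le(1+1/\delta)^b$ and $\Pi$ constant for large $s$. Define
$$\sigma(w)=\Pi(bw+\delta^b)^{a/b},\qquad g=\sigma^2,\qquad U(w)=\int_0^w\frac{ds}{\sigma(s)}.$$
Until we let $\delta\to0$, the symbol $u$ denotes $U(w)$. Where $u\le1/\delta$ we have $\sigma=(u+\delta)^a$ and $bw=(u+\delta)^b-\delta^b$. Everywhere, $w/\sigma\le u\le(bw)^{1/b}+w$.

The assumption $p\le2$ means that $\gamma=2a/b\le1$. Since $g=\Pi^\gamma$, this gives
$$g''\le0,\qquad 0\le wg'\le g,\qquad (1-\gamma)g'^2\le\gamma g|g''|. \tag{6}$$
Let $f(u)=u^{l-1}\omega(2\delta u)$, $G(u)=\int_0^uf$ and $e=\frac12|\nabla w|^2-G$. Applying (3) to $\min(u,1/\delta)$ shows that $\int e\ge\Phi(\|\nabla w\|^2,P(u))$.

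For $0<\eta\le\delta$, the regularized equation is
$$u_t+F_x=\delta F,\qquad F=f+\sigma(\Delta w-\eta w_t+\nu),\qquad w\ge0,\quad \nu\ge0,\quad \nu w=0. \tag{7}$$
We consider solutions with $w\in H^1_tL^2\cap L^2_tH^2$ and $F,F_x,\nu\in L^2_tL^2$ on bounded time intervals. The functions $w_t$, $\nabla w$ and $\operatorname{Hess}w$ vanish almost everywhere on $\{w=0\}$. Hence their products with $\nu$ vanish.

Write $w_j=\partial_jw$, with $w_1=w_x$. For $0\le w\in H^2$, integration along lines gives $\int(1+w)^{-2}w_j^4=3\int(1+w)^{-1}w_j^2w_{jj}$. Therefore
$$\int(1+w)^{-2}|\nabla w|^4\le C\|\Delta w\|^2. \tag{8}$$
As $\sigma'$ has compact support, this makes the integrals below finite. The integrand in (8) is convex in $(w,\nabla w)$, so mollification and dominated convergence justify the integrations by parts.

We have $u_xF=G_x+w_x\Delta w-\eta w_xw_t$. Multiplying (7) by $\chi u$, where $\chi$ is a test function or $\chi=1$, we obtain
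$$\frac d{dt}\int\chi\frac{u^2}2=\int\chi_x\Big(uF-G+\frac12|\nabla w|^2\Big)-\int w_x\nabla w\cdot\nabla\chi+\int\chi(\delta uF-\eta w_xw_t). \tag{9}$$
Next let $\phi(x)$ be bounded with bounded derivatives, and put $\rho=\phi'$. Since $u_tF=fu_t+w_t\Delta w-\eta w_t^2$,
$$\frac d{dt}\int\phi e=-\int\phi(Fu_t+\eta w_t^2)-\int\rho\sigma w_xu_t.$$
Inserting $u_t=\delta F-F_x$ gives
$$\frac d{dt}\int\phi e+\int\phi(\delta F^2+\eta w_t^2)+\mathcal R(F)=0, \tag{10}$$
where
$$\mathcal R(F)=\int\Big[\tfrac12\rho F^2+(\rho\sigma w_x)_xF+\delta\rho\sigma w_xF\Big].$$

**Local Smoothing.** For KdV, weighted conservation laws gain a derivative, as Kato discovered [10]. We show that the gain survives here, uniformly in $\delta$. Take $\rho=\operatorname{sech}((x-x_0)/L)$ with $L\ge1$, so that $|\rho'|,|\rho''|\le\rho$. Put
$$F^0=f+\sigma(\Delta w+\nu),\qquad Z=\int\rho g\left((\Delta w)^2+|\nabla w_x|^2\right).$$

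**Lemma 1.** *Let $0\le w\in H^2$ and $\nu\in L^2$, with $\nu w=0$. Then*
$$Z+\int\rho\left(g|\nabla w|^2+f^2+(F^0)^2\right)\le C\,\mathcal R(F^0)+C'.$$
*If $p<2$, then also $\int\rho g|\operatorname{Hess}w|^2\le C'(Z+1)$. The constants depend on a bound for $\|w\|_{H^1}+\|u\|$, but not on $\delta$, $x_0$ or $L$.*

*Proof.* We first treat the terms of lower order. Since $l<l_*$, we can choose $0<s<4/(N-2)$ with $bs\ge l-p-2$. Put
$$V=(1+w)^s,\qquad Y_1=\int\rho gV|\nabla w|^2,\qquad Y_2=\int\rho gV^2w^2.$$
We claim that for every $\varepsilon>0$,
$$Y_1+Y_2\le\varepsilon Z+C_\varepsilon. \tag{11}$$
We may truncate $V$ at a large height, which makes $Y_1$ and $Y_2$ finite, and remove the truncation at the end. Test $\Delta w$ against $\rho\int_0^wgV$, which is at most $\rho gVw$. This gives $Y_1\le Y_2^{1/2}(Z^{1/2}+Y_1^{1/2})$, and hence $Y_1\le Y_2+2\sqrt{Y_2Z}$.

For $\Lambda\ge1$, let $\zeta=\sqrt{\rho gV}\,(w-\Lambda)_+$. By (6), $\|\zeta\|_{H^1}^2\le C(Y_1+Y_2)$. Choose $n>N/2$ with $sn<2^*$. The Hölder and Sobolev inequalities give
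$$Y_2\le C_\Lambda\|w\|^2+C\|V1_{\{w>2\Lambda\}}\|_{L^n}(Y_1+Y_2).$$
The $L^n$ norm tends to zero as $\Lambda\to\infty$, uniformly on bounded sets of $H^1$. Together with the bound for $Y_1$, this proves (11).

Where $1\le u\le1/\delta$ we have $g\ge u^p$ and $bw\ge u^b$. The choice of $s$ therefore gives
$$\int\rho\left(f^2+|f'(u)|w_x^2\right)\le C(1+Y_1+Y_2). \tag{12}$$

For the leading terms, consider the divergence
$$\begin{aligned}E_j&=\partial_j(gw_j\Delta w)-\nabla\cdot(gw_j\nabla w_j)+\tfrac12\nabla\cdot(g'w_j^2\nabla w)\\&=\tfrac32g'w_j^2\Delta w+gw_{jj}\Delta w-g|\nabla w_j|^2+\tfrac12g''w_j^2|\nabla w|^2.\end{aligned}$$
Summed over $j$, this is an identity of Dal Passo, Garcke and Grün [11] for thin films. Here we also need the single direction $j=1$. Using $g'w_j^2w_x=(gw_j^2)_x-2gw_jw_{jx}$, we find
$$\int\rho E_j=-\int\rho'g\,(\delta_{j1}w_x\Delta w-2w_jw_{jx})+\tfrac12\int\rho''gw_j^2=O\big(\sqrt{Y_1Z}+Y_1\big).$$
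The key identity is
$$\tfrac12g(\Delta w)^2+(\sigma w_x)_x\,\sigma\Delta w=g\Big[\tfrac12(\Delta w)^2+\tfrac23w_{xx}\Delta w+\tfrac13|\nabla w_x|^2\Big]-\tfrac16g''w_x^2|\nabla w|^2+\tfrac13E_1. \tag{13}$$
The bracket is at least $\frac1{15}((\Delta w)^2+|\nabla w_x|^2)$. The next term is nonnegative by (6).

In $\mathcal R(F^0)$, the multiplier $\nu$ contributes only $\frac12\int\rho g\nu^2$. Also $\int(\rho\sigma w_x)_xf=-\int\rho f'(u)w_x^2$. Thus (12) and (13) give
$$\mathcal R(F^0)\ge\tfrac1{30}Z+\tfrac12\int\rho g\nu^2-C(1+Y_1+Y_2).$$
The first assertion now follows from (11) and (12).

Finally, summing over $j$,
$$\int\rho\Big(g|\operatorname{Hess}w|^2+\tfrac12|g''||\nabla w|^4\Big)=\int\rho\Big(g(\Delta w)^2+\tfrac32g'|\nabla w|^2\Delta w-\sum_jE_j\Big).$$
If $p<2$, then $\gamma<1$. The last inequality in (6) then lets us absorb the term containing $g'$, at the cost of $CZ$. ∎

## 3 Existence of Solutions

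We now prove Theorem 1.

**The Regularized Equation.** The operator $\mathcal A=(\delta-\partial_x)^{-1}$ is bounded on $L^2$, and $\langle\mathcal A\varphi,\varphi\rangle=\delta\|\mathcal A\varphi\|^2$. With $F=\mathcal A(w_t/\sigma)$, Eq. (7) becomes
$$\mathcal M(w)w_t-\Delta w-\nu=f/\sigma,\qquad \mathcal M(w)=\eta+\sigma(w)^{-1}\mathcal A\,\sigma(w)^{-1}.$$
For fixed $\delta$ and $\eta$, the operator $\mathcal M(w)$ is bounded and coercive, uniformly in $w$. The function $f/\sigma$ is Lipschitz in $w$ and vanishes at $0$.

Starting from $w^0=u_0^b/b$, solve with time step $\tau$ the obstacle problems
$$\mathcal M(w^n)\frac{w^{n+1}-w^n}\tau-\Delta w^{n+1}-\nu^{n+1}=(f/\sigma)(w^n),$$
subject to $w^{n+1},\nu^{n+1}\ge0$ and $\nu^{n+1}w^{n+1}=0$. Each has a unique solution in $H^1$ by the Lions–Stampacchia theorem. Uniqueness shows that axisymmetry is preserved. We also use the standard fact that a solution of the obstacle problem $-\Delta w-\nu=\varphi\in L^2$ belongs to $H^2$, with $\|\Delta w\|\le\|\varphi\|$; see [12].

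Testing with $w^{n+1}-w^n$ and applying Gronwall's inequality bounds the iterates in $L^\infty_tH^1$ and their difference quotients in $L^2_tL^2$. The iterates are then bounded in $L^2_tH^2$, and the multipliers in $L^2_tL^2$. As $\tau\to0$, a subsequence converges in $L^2_{\rm loc}$ and almost everywhere. The factors $\sigma^{-1}$ converge boundedly, so the equation passes to the weak limit, as does $\nu w=0$. This gives a global solution of (7) in the class of Section 2, with $w\in C_tH^1$.

**Uniform Bounds.** By dominated convergence, the initial values of $P$ and $\int e$ tend to $P(u_0)$ and $H(u_0)$ as $\delta\to0$. Consider the largest interval $[0,t_*]\subset[0,\delta^{-1/2}]$ on which $\|\nabla w\|^2\le\bar D$ and $P\le P(u_0)+1$. On it, (10) with $\phi=1$ shows that $\int e$ does not increase and that
$$\int_0^{t_*}\left(\delta\|F\|^2+\eta\|w_t\|^2\right)dt\le C. \tag{14}$$
By (9) with $\chi=1$, the momentum changes by at most $C\delta^{1/4}$. Since $H(u_0)<\Phi(\bar D,P(u_0))$, neither of the two bounds can be attained when $\delta$ is small. Thus $t_*=\delta^{-1/2}$.

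The norm $\|w\|_{H^1}$ is bounded as well. Indeed $w\le Cu$ on $\{w\le1\}$, and $(w-1)_+$ is supported on a set of bounded measure.

By (7), (8) and (14), the functions $F$, $\Delta w$ and $(\sigma w_x)_x$ are bounded in $L^2_tL^2$ by a constant $C_\delta$ independent of $\eta$. The difference $F^0-F=\eta\sigma w_t$ has norm at most $C_\delta\sqrt\eta$. We fix $\eta=\eta(\delta)$ so small that this norm and $\int_0^{t_*}|\mathcal R(F)-\mathcal R(F^0)|\,dt$ are at most $\delta$, for all $x_0$ and $L$.

Integrate (10) with $\phi=\int_{-\infty}^x\rho$, which lies between $0$ and $\pi L$. Lemma 1 gives
$$\int_{t_1}^{t_2}\Big[Z+\int\rho\left(g|\nabla w|^2+f^2+F^2\right)\Big]dt\le C(L+t_2-t_1). \tag{15}$$

**Passage to the Limit.** Let $\delta_n\to0$. Since $U$ is concave, $|U(w)-U(w')|\le U(|w-w'|)$. The $H^1$ bound therefore makes the functions $u_n(t)$ precompact in $L^2_{\rm loc}$. By (7) and (15), they are equicontinuous in time in $H^{-1}_{\rm loc}$. Along a subsequence, then:

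- $u_n\to u$ in $C_tL^2_{\rm loc}$ and almost everywhere;
- $w_n\to w=u^b/b$ in $L^2_{\rm loc}$, and weakly in $H^1$ at each time;
- $F_n$ and $F_n^0$ tend weakly to $F$, and $f_n$ tends weakly to $u^{l-1}$, in $L^2_{\rm loc}$.

This proves (W1), the estimate (5), and $D(u(t))\le\bar D$.

Let $\Omega=\mathbb R^N$ if $p<2$ or $N=2$, and $\Omega=\{y\ne0\}$ otherwise. Then $\sigma_n\operatorname{Hess}w_n$ is bounded in $L^2_{\rm loc}([0,\infty)\times\Omega)$. For $p<2$ this follows from Lemma 1, and for $N=2$ from $w_{yy}=\Delta w-w_{xx}$. In the axisymmetric case it follows from
$$|\operatorname{Hess}w|\le C\left(|\Delta w|+|\nabla w_x|+|\nabla w|/|y|\right).$$

Let $m$ be smooth, nondecreasing and eventually constant, with $m(s)=s$ on $[0,\Lambda]$. Then $m\le C_\Lambda\sigma_n$. For $0\le\chi\in C_c^\infty(\Omega)$,
$$\int\chi\,m'(w_n)|\nabla w_n|^3=-\int m(w_n)\,\nabla\cdot(\chi|\nabla w_n|\nabla w_n),$$
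and the right side has bounded time integral. Hence, for $\Theta\in C_c^\infty(0,\infty)$, the functions $\Delta\Theta(w_n)$ are bounded in $L^{3/2}_{\rm loc}([0,\infty)\times\Omega)$. Also $\Theta(w_n)\to\Theta(w)$ in $L^3_{\rm loc}$. An integration by parts now gives $\nabla\Theta(w_n)\to\nabla\Theta(w)$ in $L^2_{\rm loc}([0,\infty)\times\Omega)$.

Taking $\Theta(s)=s$ near the support of $h$, we can pass to the limit in
$$\frac{h(w_n)}{\sigma_n}(F_n^0-f_n)=\nabla\cdot(h(w_n)\nabla w_n)-h'(w_n)|\nabla w_n|^2. \tag{16}$$
This proves (W2) on $\Omega$. If $N\ge3$, there are cutoffs of $y$ that vanish near $0$, tend to $1$ boundedly, and have gradients tending to zero in $L^2(\mathbb R^{N-1})$. They extend (W2) across the axis.

Approximating $h(s)=s$ by compactly supported functions with bounded derivatives, we deduce
$$uF=u^l+\tfrac b2\Delta w^2-b|\nabla w|^2. \tag{17}$$
Equation (16) also holds with $h(s)=s$, and $w_n/\sigma_n\to u/b$ in $L^2_{\rm loc}$ because $w_n/\sigma_n\le u_n$. Comparison with (17) shows that $|\nabla w_n|^2\to|\nabla w|^2$ in distributions. Therefore $\nabla w_n\to\nabla w$ strongly in $L^2_{\rm loc}$. Passing to the limit in (9) and using (17), we obtain (W3).

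The terms differentiated in space in (4) lie in $L^\infty_tL^1$, so $P(u(t))=P(u_0)$. It follows that $u\in C_tL^2$, and that $u_n(t)\to u(t)$ in $L^2(\mathbb R^N)$ for every $t$. The functions $\min(u_n,1/\delta_n)$ are bounded in $L^{l'}$ for some $l'>l$. Hence $\int G(u_n(t))\to\frac1l\int u(t)^l$. Weak lower semicontinuity of $D$ gives the energy inequality, and Theorem 1 is proved. ∎

## 4 General Properties of the Compacton Solutions

Put $q=2/b\in[1,2)$, $k=l/b$, $J(w)=\frac\lambda2(bw)^q$ and $K(w)=\frac1l(bw)^k$. Then
$$S:=H+\lambda P=\int\Big(\tfrac12|\nabla w|^2+J(w)-K(w)\Big).$$
The compacton $Q(x-\lambda t,y)$ is determined by $W=Q^b/b$. This function is positive and radially decreasing in a ball $B=\{|\mathbf x|<R\}$, vanishes outside, and solves
$$-\Delta W+J'(W)=K'(W)\ \text{ in }B,\qquad W=|\nabla W|=0\ \text{ on }\partial B. \tag{18}$$
The compacton is a weak solution with $F=\lambda Q$.

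We use three known facts.

- For $1\le q<2$ and $q<k<2^*$, problem (18), with $R$ unknown, has at most one such solution. See [13] for $N=2$ and [14] for $N\ge3$.
- A radially decreasing optimizer of (3) solves (18) after a rescaling of amplitude and length [15].
- Equality in the Pólya–Szegő inequality forces a function to be a translate of its rearrangement, provided the gradient of the rearrangement is nonzero almost everywhere between its extreme values [16]. This proviso holds for $W$.

**Lemma 2.** *A maximizing sequence for (3), along which $D$ and $P$ have positive limits, has a subsequence converging in $\mathcal X$ after translations.*

*Proof.* The $w_n$ are bounded in $H^1\cap L^q$ and do not tend to zero in $L^k$. After translations they have a nonzero weak limit, which is also an almost everywhere limit. Let it carry the fractions $s_1,s_2>0$ of $D$ and $P$. The Brezis–Lieb lemma and (3) give
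$$1\le s_1^\theta s_2^\kappa+(1-s_1)^\theta(1-s_2)^\kappa.$$
Since $\theta+\kappa=(Np+2l)/(Np+4)>1$, Hölder's inequality forces $s_1=s_2=1$. ∎

Consequently $Q$ exists, and the optimizers of (3) are exactly the functions $cQ(\mu(\mathbf x-\mathbf z))$. The values of $D$ and $P$ determine $c$ and $\mu$. Testing (18) with $W$ and $\mathbf x\cdot\nabla W$ gives
$$\frac{D(Q)}{2\theta}=\frac{\lambda P(Q)}\kappa=\frac1l\int Q^l. \tag{19}$$
In particular,
$$\Phi\big(sD(Q),P(Q)\big)=\tfrac12D(Q)\big(s-s^\theta/\theta\big). \tag{20}$$
The quantity $\frac12W'^2-J(W)+K(W)$ decreases with the radius and vanishes at $R$. Integrating the resulting inequality near $R$ gives
$$Q^a\ge c\operatorname{dist}(\cdot,\partial B)\quad\text{in }B. \tag{21}$$

**Stability of Solutions.** We argue as in Cazenave and Lions [17]. Let $l<l_c$, and let $u_n$ be the values, at arbitrary times, of weak solutions whose data tend to $Q$. By (W4), $P(u_n)\to P(Q)$ and $\limsup H(u_n)\le H(Q)$.

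Since $\theta<1$, the function (20) is coercive and has its unique minimum $H(Q)$ at $s=1$. Hence $D(u_n)\to D(Q)$ and $\int u_n^l\to\int Q^l$. By Lemma 2, every subsequence has a further subsequence converging to $Q$ after translations. This proves Theorem 2(a). ∎

**The Second Variation.** For the rest of this section, $l>p+2$, so that $2<k<2^*$. By (21) and Hardy's inequality, the form
$$\mathcal L(v,\zeta)=\int_B\nabla v\cdot\nabla\zeta+\big(J''(W)-K''(W)\big)v\zeta$$
is bounded on $H_0^1(B)$. The associated operator, also written $\mathcal L$, has compact resolvent. When $\zeta\in C_c^\infty(B)$, we allow any $v\in H^1(\mathbb R^N)$.

Put $\ell_1(v)=\int_BJ'(W)v$ and $\ell_2(v)=\int_BK'(W)v$. The functions $\partial_jW$ belong to $H_0^1(B)$ and lie in the kernel of $\mathcal L$. Moreover,
$$\mathcal L(v,W)=(q-2)\ell_1(v)-(k-2)\ell_2(v),\qquad \mathcal L(v,\mathbf x\cdot\nabla W)=2\ell_2(v)-2\ell_1(v). \tag{22}$$
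The function $W_1=\frac{Nb}2W+\mathbf x\cdot\nabla W$ has $\ell_1(W_1)=0$ and $\ell_2(W_1)>0$. By (22),
$$\mathcal L(v,W_1)=\tfrac N2(l_c-l)\,\ell_2(v)\qquad\text{if }\ell_1(v)=0. \tag{23}$$

Fix $\psi_0=x\chi_0$, where $\chi_0\in C_c^\infty(B)$ is radial, nonnegative and nonzero. Then $\int\psi_0Q=0$ and $\int\psi_0Q_x<0$. Let $\mathcal Y$ be the space of axisymmetric $v\in H_0^1(B)$ with $\ell_1(v)=0$ and $\int\psi_0Q^{-a}v=0$.

**Lemma 3.** *If $0\ne v\in\mathcal Y$ and $\mathcal L(v,v)\le0$, then $\ell_2(v)\ne0$. If $l<l_c$, there is no such $v$.*

*Proof.* By (3), (19) and the weighted arithmetic–geometric mean inequality, $W$ minimizes $S$ at fixed $\int K(w)$. Thus $\mathcal L\ge0$ on $\{\ell_2=0\}$. Since $\mathcal L(W,W)<0$, there is exactly one negative eigenvalue.

Suppose that $\ell_2(v)=0$. Then $v$ minimizes the form on $\{\ell_2=0\}$, so $\mathcal L(v,\cdot)=c\,\ell_2$. Testing with $W$ and using (22) gives $c=0$. Hence $v$ lies in the kernel.

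On spherical harmonics of degree one, $-W'>0$ is a zero mode. It is therefore the simple ground state there, and the higher degrees are strictly positive. For radial functions we use an oscillation argument, as in [18]. A radial zero mode would be the second radial eigenfunction, and so would change sign exactly once. By (22) it would be orthogonal to $K'(W)-cJ'(W)$ for every $c$. This is impossible, because $K'(W)/J'(W)=Q^{l-2}/\lambda$ is strictly decreasing, so $c$ can be chosen to match the change of sign.

Thus $v$ is a multiple of $W_x$. The condition involving $\psi_0$ gives $v=0$, a contradiction.

If $l<l_c$, write $v=v'+cW_1$ with $\ell_2(v')=0$. By (23), $\mathcal L(v,v)=\mathcal L(v',v')+c^2\mathcal L(W_1,W_1)$ and $\mathcal L(W_1,W_1)>0$. Hence $c=0$, which contradicts the first assertion. ∎

Let $\epsilon=\|w-W\|_{H^1}$, and define
$$\mathcal B=\int\big(J(w)-J(W)\big)-\ell_1(w-W).$$
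By convexity of $J$, the combined integrand is nonnegative. Outside $B$ it equals $J(w)$. Since $\int K(w)$ is twice continuously differentiable on $H^1$, Eq. (18) gives
$$S(u)-S(Q)=\tfrac12\|\nabla(w-W)\|^2+\mathcal B-\tfrac12\int_BK''(W)(w-W)^2+o(\epsilon^2). \tag{24}$$
For bounded $\chi$ with compact support in $B$, we also have
$$\int\chi(u-Q)=\int\chi Q^{-a}(w-W)+O(\epsilon^2). \tag{25}$$

**Lemma 4.** *Let $u_n\in\mathcal X$ be axisymmetric, with $\int\psi_0u_n=0$, $P(u_n)=P(Q)$, $0<\epsilon_n\to0$ and $H(u_n)\le H(Q)+o(\epsilon_n^2)$. Then a subsequence of $v_n=(w_n-W)/\epsilon_n$ converges weakly in $H^1$ to an element of*
$$\mathcal K=\{v\in\mathcal Y:\ \|v\|_{H^1}\le1,\ \|v\|\ge c_0,\ \mathcal L(v,v)\le0\},$$
*where $c_0>0$ depends only on $Q$.*

*Proof.* Let $v$ be a weak limit. By (24),
$$\tfrac12\|\nabla v_n\|^2+\epsilon_n^{-2}\mathcal B_n\le\tfrac12\int_BK''(W)v_n^2+o(1).$$
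In particular, $\int_{B^c}|v_n|^q=O(\epsilon_n^{2-q})\to0$. Hence $v\in H_0^1(B)$ and, by interpolation, $v_n\to v$ in $L^2(\mathbb R^N)$. The displayed inequality then gives $1\le C\|v\|^2$. With Fatou's lemma it also gives $\mathcal L(v,v)\le0$.

Equality of the momenta means that $\epsilon_n\ell_1(v_n)=-\mathcal B_n=O(\epsilon_n^2)$, so $\ell_1(v)=0$. The remaining condition follows from (25). ∎

**Motion Near the Compacton.** Consider an axisymmetric weak solution obeying (5) that stays close to the translates of $Q$ on $[0,T]$, where $T>R$ is an integer. By axisymmetry, the translations may be taken along the $x$ axis. The implicit function theorem gives $X(t)$ such that $u(t,x+X(t),y)$ is close to $Q$ and orthogonal to $\psi_0$. By (W1), $X$ is absolutely continuous.

From now on $u$, $w$ and $F$ denote the translated functions, and we assume $\epsilon(t)$ small. Put $\Gamma(t)=1+\|F(t)\|_{L^2(B)}$ and $\beta=\min(1,k/2-1)>0$. We claim that for $\chi\in C_c^\infty(B)$ and almost every $t$,
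$$\int\chi(\lambda u-F)=\mathcal L(w-W,Q^a\chi)+O(\Gamma\epsilon^{1+\beta}). \tag{26}$$

To see this, choose $h\in C_c^\infty(0,\infty)$ equal to $(bs)^{a/b}$ near the range of $W$ on the support of $\chi$. By (W2),
$$\int\chi h(w)u^{-a}(\lambda u-F)=\int\nabla(\chi h(w))\cdot\nabla w+\int\chi h(w)(J'-K')(w).$$
Expand the right side about $W$. By (18), the constant term vanishes and the linear term is $\mathcal L(w-W,Q^a\chi)$. The remainder is $O(\epsilon^2)$, because $h$ is smooth with compact support.

On the support of $\chi$, the bounded factor $h(w)u^{-a}$ differs from $1$ only where $|w-W|\ge c$. This set has measure $O(\epsilon^k)$. The Cauchy–Schwarz inequality now proves (26).

For any $\chi\in C_c^\infty(\mathbb R^N)$, condition (W1) gives
$$\frac d{dt}\int\chi u=-\int\chi_x(\lambda u-F)-(\dot X-\lambda)\int\chi_xu. \tag{27}$$
Taking $\chi=\psi_0$ shows that $|\dot X-\lambda|\le C\Gamma\epsilon$. If the largest displacement of $X$ during a unit time interval is $L\ge1$, then (5) gives $L\le C\sqrt L$. Thus $L$ is bounded, and
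$$\int_t^{t+1}\left(\Gamma^2+|\dot X|\right)\le C. \tag{28}$$

Now let $\psi\in C_c^\infty(B)$ satisfy $\int\psi Q=0$. In (27) take
$$\chi=\omega(x/T)\int_{-\infty}^x\psi\,dx'.$$
This is a truncated form of the functional of Bona, Souganidis and Strauss [19], used in higher dimensions by de Bouard [20]. We have $|\int\chi u|\le C\sqrt T$.

The difference $\chi_x-\psi$ has $L^2$ norm $O(T^{-1/2})$ and is supported in $T\le x\le2T$. By (28), and by (5) with $L$ of order $T$, its contribution to the time integral of (27) is $O(\sqrt T)$. Also $(\dot X-\lambda)\int\psi u=O(\Gamma\epsilon^2)$. Using (26), we conclude that
$$\Big|\int_0^T\mathcal L(w-W,Q^a\psi)\,dt\Big|\le C\sqrt T+C\int_0^T\Gamma\epsilon^{1+\beta}\,dt. \tag{29}$$
Note that these functions $Q^a\psi$ are dense in $\{\zeta\in H_0^1(B):\ell_1(\zeta)=0\}$.

**Instability of Solutions.** Let $l>l_c$. The function (20) increases on $[0,1]$ to the value $H(Q)$. So the dilations in Theorem 2(b) are admissible, and Theorem 1 applies with $\bar D=D(Q)$ and a fixed $C_0$.

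Suppose that the solution stays within $L^2$ distance $\alpha$ of the translates of $Q$ on $[0,T]$. Since $D\le D(Q)$, closeness to $Q$ in $L^2$ implies closeness of $w$ to $W$ in $H^1$, by weak convergence and comparison of norms. Thus $\sup\epsilon$ is as small as we wish when $\alpha$ is small. On the other hand, (24) and (W4) give
$$\epsilon(t)^2\ge c\,\big(H(Q)-H(u_0)\big)>0. \tag{30}$$

The set $\mathcal K$ is weakly compact. By Lemma 3 and (23), $|\mathcal L(v,W_1)|$ has a positive lower bound on it. Choose $\psi$ as in (29), with $Q^a\psi$ so close to $W_1$ that the same is true of $|\mathcal L(v,Q^a\psi)|$. Put
$$\psi_1=Q^a\mathcal L(Q^a\psi)\in C_c^\infty(B),\qquad A(t)=\int\psi_1(u-Q).$$
By (25), $A=\mathcal L(w-W,Q^a\psi)+O(\epsilon^2)$. Lemma 4 and an argument by contradiction show that $|A|\ge c\epsilon$ when $\alpha$ is small. Being continuous, $A$ has a constant sign.

By (26) and (27), $|\dot A|\le C\Gamma\epsilon\le C\Gamma|A|$. In view of (28), the values of $|A|$ on any unit interval are comparable. Therefore $\int_0^T\Gamma\epsilon\le C\int_0^T|A|$, and (29) becomes
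$$\int_0^T|A|\,dt\le C\sqrt T+C(\sup\epsilon)^\beta\int_0^T|A|\,dt.$$
For small $\alpha$, the last term can be absorbed. With (30) we obtain $T\le C/(H(Q)-H(u_0))$. This proves Theorem 2(b). ∎

**Failure of Mass Conservation.** Let $p+2<l<l_c$. Choose a radial $\psi_2\in C_c^\infty(B)$ with $\int\psi_2=1$ and $\int\psi_2Q=0$. For small $\mu>0$, let $u_0$ be the positive multiple of $Q-\mu\psi_2$ with momentum $P(Q)$. Then
$$H(u_0)=H(Q)+O(\mu^2),\qquad M(u_0)=M(Q)-\mu+O(\mu^2).$$
By Theorem 2(a), $X(t)$ is defined for all $t$, and $\sup\epsilon\to0$ as $\mu\to0$. The set $\mathcal K$ is empty by Lemma 3. So Lemma 4 gives $\epsilon\le C\mu$, and (24) gives $\mathcal B\le C\mu^2$.

Let $T$ be the integer part of $\mu^{-4}$, and consider $(\mu T)^{-1}\int_0^T(w-W)\,dt$. As in Lemma 4, every weak limit point $v$ of these averages, as $\mu\to0$, belongs to $\mathcal Y$. By (28) and (29), $\mathcal L(v,\zeta)=0$ whenever $\ell_1(\zeta)=0$. Taking $\zeta=v$ and using Lemma 3, we get $v=0$.

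By (25), the time average of $\int_{B'}(u-Q)$ is therefore $o(\mu)$ for each smaller concentric ball $B'$. On $B\setminus B'$ we have $Q-u\le bQ^{-a}(W-w)_+$, and $(W-w)_+\in H_0^1(B)$. By (21) and Hardy's inequality,
$$\int_{B\setminus B'}(Q-u)\le C|B\setminus B'|^{1/2}\mu.$$
Fix $B'$ so that this is at most $\mu/4$. For small $\mu$, the time average of $M(u)$ is then at least $M(Q)-\mu/2>M(u_0)$. This proves Theorem 3. ∎

## 5 Comparison and Contrast with Earlier Results

We close with some remarks on the scope of these results.

1. For $l\ne l_c$, Eq. (19) gives $\lambda P(Q)=-rH(Q)$ with $r=\kappa/(1-\theta)$. This is the CKS relation with their exponent $r$; the sign differs because their wave depends on $x+q(t)$. Theorem 2 turns their linear criterion into a nonlinear statement on both sides of the threshold.

2. The explicit RHS compactons in the Lagrangian class have $p=2$, with $l=4$ (Bessel profile) or $l=3$ (parabolic profile). Both are stable in every dimension $N\ge2$. So are all compactons with $l=p+2$, whose width is independent of the velocity.

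3. Unlike the one-dimensional results [6, 7], Theorem 2 concerns solutions that are shown to exist. The one restriction arises for $p=2$ and $N\ge3$. There Theorem 2(a) covers every weak solution, but we construct solutions only for axisymmetric data.

4. The formal conservation law for $M$ in [1] assumes that no mass is exchanged with the vacuum. Theorem 3 shows that it cannot be added to the conclusions of Theorem 1. The stability and instability proofs do not use it.

5. We do not decide the endpoint $l=l_c$, where the coefficient in (23) vanishes, and we do not prove uniqueness of weak solutions. The range $p>2$, where the term containing $g''$ in (13) changes sign, is not covered. Neither are the RHS equations outside the Lagrangian class.

## 6 Conclusion

For $p\le2$, the energy flux of the Lagrangian compacton equation is coercive in every dimension. This yields global weak solutions and enough control of the flux to follow a solution near a compacton. In this class of solutions, $l=p+2+4/N$ separates nonlinear stability from nonlinear instability.
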